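\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Nb}{\overline N}
\newcommand{\Pb}{\overline P}

\begin{document}

\title[Knapp--Stein type intertwining operators for reductive pairs]
{Knapp--Stein Type Intertwining Operators for Reductive Pairs.
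-- The Reverse Translation Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frahm and {\O}rsted constructed meromorphic families of symmetry breaking
operators for symmetric pairs and extendible finite-dimensional inducing
representations. We treat all reductive pairs and all Casselman--Wallach
inducing representations. The main tool is a family of differential operators
which undoes the translation principle up to a monic polynomial. It shows that,
at every point of an explicit affine space of parameters, the branching
multiplicity is at least the multiplicity for the Levi subgroups. No finiteness
assumption is needed for this. If the Levi multiplicity is finite, the
Knapp--Stein type kernels continue meromorphically. An example for
$(\GL(5,\RR),\mathrm O(3,2))$ shows that they need not do so otherwise.
\end{abstract}

\keywords{Knapp--Stein intertwiners; symmetry breaking operators; translation
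principle; Casselman--Wallach representations; Bernstein--Sato identities}
\maketitle

\section{Introduction}

The Knapp--Stein operators of a real reductive group $G$ are defined by
integrals which converge only in a cone of parameters, and most of their
applications depend on continuing them beyond it. The same problem arises for
\emph{symmetry breaking operators}, the maps from a representation of $G$ to a
representation of a subgroup $H$ which commute with $H$. Their kernels are often
easy to write down on an open set, and the difficulty lies in crossing the
singularities.

For rank one orthogonal groups this was worked out by Kobayashi--Speh
\cite{KS15,KS18}. M\"ollers--{\O}rsted--Oshima \cite{MOO} found meromorphic
families of scalar kernels for a large class of symmetric pairs, and
Frahm--{\O}rsted \cite{FO} made them vector-valued by means of a translation
principle. The general result of \cite{FO}, Corollary~B there, gives a
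meromorphic family of operators, and multiplicity at least one on an affine space
of parameters. It assumes that the pair is symmetric, that the parabolic subgroup
satisfies three conditions (G), (H), (D), and that the inducing representation is
finite-dimensional and extendible to $G$.

Of these assumptions we keep only the analogue of (H), the compatibility of the
parabolic subgroup with $H$. For infinite-dimensional inducing data the two
conclusions then part ways. The multiplicity bound always holds, in a stronger
form, whereas meromorphic continuation requires a finiteness condition.

\subsection{The translation principle}

Let $H\subseteq G$ be real reductive groups, and let $P=LN\subseteq G$ and
$Q=L_HN_H\subseteq H$ be any parabolic subgroups, with $L=MA$ and $L_H=M_HA_H$.
Let $(\xi,V)$ and $(\eta,W)$ be Casselman--Wallach representations of $L$ and
$L_H$ on which $A$ and $A_H$ act by characters. For $\lambda\in\fk a_\CC^*$ and
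$\nu\in\fk a_{H,\CC}^*$ put
\[
\pi_\lambda=\Ind_P^G(\xi\otimes e^\lambda\otimes\1),\qquad
\tau_\nu=\Ind_Q^H(\eta\otimes e^\nu\otimes\1),\qquad
m(\lambda,\nu)=\dim\Hom_H(\pi_\lambda,\tau_\nu).
\]
The induction is smooth and normalized, and $m(\lambda,\nu)\in\NN\cup\{\infty\}$.

By a \emph{semi-invariant of weight $(\mu,\mu')$} we mean a non-zero polynomial
$\varphi\geq0$ on $G$ with
\[
\varphi(qgp)=e^{\mu'}(q)\,\varphi(g)\,e^\mu(p),\qquad q\in Q,\ p\in P.
\]
Fix $(\lambda,\nu)$ and put
$\cl H_s=\Hom_H(\pi_{\lambda+s\mu},\tau_{\nu+s\mu'})$. Multiplying kernels by
$\varphi$ gives the translation map $\Phi\colon\cl H_s\to\cl H_{s+1}$ of
\cite[Theorem~A]{FO}. Let $\cl K$ be the space of equivariant tempered kernels
for $(\lambda,\nu)$ on the open set $U=\{\varphi\neq0\}$ (see
Section~\ref{sec:kernels}). Restricting a kernel to $U$ and dividing it by
$\varphi^s$ defines $r_s\colon\cl H_s\to\cl K$, and $r_{s+1}\Phi=r_s$.

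The map $\Phi$ moves the parameters in the direction where the kernels become
less singular. Our first result goes the other way.

\begin{thmalph}[see Theorem~\ref{thm:reverse}]\label{thm:A}
There are linear maps $\Psi_s\colon\cl H_{s+1}\to\cl H_s$, given by differential
operators which depend polynomially on $s$, and a monic polynomial
$B(s)\in\End(\cl K)[s]$ such that
\[
r_s\circ\Psi_s=B(s)\circ r_{s+1}\qquad\text{for all }s\in\CC .
\]
\end{thmalph}

This is a Bernstein--Sato identity with operator coefficients. Since $B(s)$ is
monic, it is of use even when no scalar $b$-function exists.

\begin{thmalph}[see Theorem~\ref{thm:bound}]\label{thm:B}
For all $s\in\CC$ we have
\[
m(\lambda+s\mu,\nu+s\mu')\geq\dim\cl K .
\]
In particular, if $n$ elements of $\cl H_0$ remain linearly independent under
all powers of $\Phi$, then $\dim\cl H_s\geq n$ for all $s\in\CC$. If
$\dim\cl K<\infty$, then for each $\kappa\in\cl K$ the kernels $\varphi^s\kappa$
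extend to a meromorphic family of symmetry breaking operators.
\end{thmalph}

\subsection{Knapp--Stein type intertwining operators}\label{sec:introKS}

Now assume that $P$ is defined by a hyperbolic element of $\fk h$. Let
$\Pb=L\Nb$ be the opposite parabolic subgroup and take $Q=\Pb\cap H$, so that
$L_H=L\cap H$. The group $Q$ acts on $\Nb\simeq\Nb P/P$. Let
$\fk a_*\subseteq\fk a_H$ be the projection of the isotropy algebra of a generic
point, and put
\begin{equation}\label{eq:Omega}
\Omega=\big\{(\lambda,\nu)\colon(\lambda-\rho)|_{\fk a_*}
=(\nu+\rho_H)|_{\fk a_*}\big\}.
\end{equation}
Here $\rho$ and $\rho_H$ belong to $P$ and $Q$, and $\lambda-\rho$ is viewed as
a character of $\fk l$.

\begin{thmalph}[see Theorem~\ref{thm:heredity}]\label{thm:C}
For every $(\lambda,\nu)\in\Omega$,
\[
\dim\Hom_H(\pi_\lambda,\tau_\nu)\geq\dim\Hom_{L_H}(\xi,\eta).
\]
If $\Hom_{L_H}(\xi,\eta)\neq0$ and $Q$ has no open orbit on $\Nb$, then
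$m(\lambda,\nu)=\infty$ on all of $\Omega$.
\end{thmalph}

For trivial $\xi$ and $\eta$, kernels with full support exist only on $\Omega$
(Remark~\ref{rem:optimal}). Even under the assumptions of \cite{FO}, the set
$\Omega$ can be larger than the one obtained there (Section~\ref{sec:symmetric}).

The kernels behind Theorem~\ref{thm:C} are
\begin{equation}\label{eq:kernel}
K_{T,z}(g)=\varphi_1(g)^{z_1}\cdots\varphi_r(g)^{z_r}\;T\circ\xi(l(g)),
\qquad T\in\Hom_{L_H}(\xi,\eta),\ z\in\CC^r .
\end{equation}
Here $g\in\Nb\,l(g)N$ with $l(g)\in L$, and the $\varphi_i$ are semi-invariants
of weights $(\mu_i,\mu_i')$ whose product vanishes outside the open Bruhat cell.
If all $\re z_i$ are large, $K_{T,z}$ defines an operator
$A(T,z)\in\Hom_H(\pi_\lambda,\tau_\nu)$, where
\begin{equation}\label{eq:param}
(\lambda,\nu)=(\rho,-\rho_H)+\textstyle\sum_iz_i(\mu_i,\mu_i').
\end{equation}
For suitable $\varphi_i$ the map \eqref{eq:param} is onto $\Omega$.

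\begin{thmalph}[see Theorem~\ref{thm:mero}]\label{thm:D}
If $\dim\Hom_{L_H}(\xi,\eta)<\infty$, then $A(T,z)$ extends meromorphically to
$\CC^r$. It becomes entire after division by a finite product of Gamma functions
of affine linear forms.
\end{thmalph}

Theorems~\ref{thm:C} and \ref{thm:D} contain \cite[Corollary~B]{FO}, for all
finite-dimensional $\xi$, extendible or not.

\subsection{Symmetry breaking operators for $(\GL(5,\RR),\mathrm O(3,2))$}

One would like to drop the hypothesis of Theorem~\ref{thm:D}. This is impossible,
even in the geometric setting of \cite{FO}.

\begin{thmalph}[see Theorem~\ref{thm:example}]\label{thm:E}
For the symmetric pair $(\GL(5,\RR),\mathrm O(3,2))$ there are a parabolic
subgroup satisfying \textup{(G), (H), (D)}, irreducible representations $\xi$,
$\eta$, and $T\in\Hom_{L_H}(\xi,\eta)$ such that $A(T,z)$ has no meromorphic
continuation.
\end{thmalph}

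Thus Theorem~\ref{thm:C} cannot be proved by continuing every kernel
\eqref{eq:kernel}. We do not give upper bounds for $m(\lambda,\nu)$, and we do
not determine the Gamma factors in Theorem~\ref{thm:D}.

\subsection{Relation to earlier work}

The idea of obtaining a difference equation from tensor products with
finite-dimensional representations is due to Vogan--Wallach \cite{VW}, who
treated $H=G$. Invariant functionals for symmetric subgroups were continued by
Brylinski--Delorme \cite{BD} and Carmona--Delorme \cite{CD}; see also
\cite{MOY,CC}. For the Gan--Gross--Prasad pairs we refer to Chen \cite{Ch}.
Polynomials in the Casimir element are also used by Kobayashi \cite{Ko} to
translate symmetry breaking operators for orthogonal pairs. Explicit
Bernstein--Sato identities for such kernels go back to Beckmann--Clerc \cite{BC},
and extending them is one of the problems raised in \cite{MOO}.

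The closest general result is that of Gourevitch--Sahi--Sayag \cite{GSS}, who
extend \emph{holonomic} equivariant distributions across the zeros of a
semi-invariant. Their method can also be used to remove extendibility for
finite-dimensional $\xi$. For infinite-dimensional inducing data they assume that
the subgroup is spherical. Theorems~\ref{thm:A}--\ref{thm:C} need neither
holonomicity nor sphericity. The link between open orbits and finite
multiplicities is due to Kobayashi--Oshima \cite{KO}. Theorem~\ref{thm:D} is
proved by Bernstein's method, together with an isotropy argument of Petukhov
\cite{Pe}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} rewrites symmetry breaking operators as invariant
functionals. Theorems~\ref{thm:A} and \ref{thm:B} are proved in
Section~\ref{sec:reverse}, and Theorems~\ref{thm:C} and \ref{thm:D} in
Section~\ref{sec:KS}. Section~\ref{sec:example} contains the example of
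Theorem~\ref{thm:E}.

\smallskip\noindent\textbf{Notation.}
$\NN=\{0,1,2,\dots\}$. The continuous dual of $V$ is $V'$, and $G^0$ is the
identity component of $G$. The right derivative along $X\in\fk g$ is $R_X$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized principal series representations}

A real reductive group $G$ is a finite cover of a Zariski dense open subgroup of
$\mathbf G(\RR)$, where $\mathbf G$ is a reductive algebraic group over $\RR$,
possibly disconnected. A reductive subgroup is an open subgroup of the preimage
of a reductive algebraic subgroup. Bold letters denote Zariski closures,
identified with their complex points. A polynomial on $G$ is the pull-back of a
regular function on $\mathbf G$.

A hyperbolic element $X\in\fk g$ defines a parabolic subgroup $P=LN$, where $L$
is the centralizer of $X$ and $\fk n$ is the sum of the positive eigenspaces of
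$\operatorname{ad}X$. We write $L=MA$, where $\fk a$ consists of the hyperbolic
elements fixed by $L$. The positive characters of $P$ are the $e^\mu$ with
$\mu\in\fk a^*$. We fix maximal compact subgroups $K\subseteq G$ and
$K_H\subseteq H$ with $G=KP$ and $H=K_HQ$.

A Casselman--Wallach representation is a smooth Fr\'echet representation of
moderate growth and finite length \cite{Wa}. The center of the enveloping algebra
acts on it through a finite-dimensional quotient, and the class is stable under
tensoring with finite-dimensional representations. For a smooth representation
$\vartheta$ of $P$, let $I(\vartheta)$ be the space of smooth functions on $G$
with $f(gp)=\vartheta(p)^{-1}f(g)$. Thus $\pi_\lambda=I(\xi e^{\lambda+\rho})$,
with $N$ acting trivially.

\subsection{Symmetry breaking operators}

Let $\tau^\vee$ be the Casselman--Wallach contragredient of $\tau$. We use the
standard isomorphism
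\begin{equation}\label{eq:dual}
\Hom_H(\pi,\tau)\simeq\big((\pi\hot\tau^\vee)'\big)^{\Delta H},
\end{equation}
see for instance \cite{KS18}. (An invariant pairing gives a map
$\pi\to(\tau^\vee)'$. It takes values in $\tau$ by the theorems of
Dixmier--Malliavin and Casselman--Wallach, and it is continuous by the closed
graph theorem.)

The representation $\pi_\lambda\hot\tau_\nu^\vee$ is induced from $P\times Q$.
Restriction to $K\times K_H$, the compact picture, makes its space independent of
the parameters. A family of functionals is called holomorphic, or meromorphic, if
its value on each vector in the compact picture is so. Holomorphic families are
locally equicontinuous by the Banach--Steinhaus theorem.

\subsection{Kernels on open sets}\label{sec:kernels}

From here to the end of Section~\ref{sec:reverse} we write $(G,H,P)$ for
$(G\times H,\Delta H,P\times Q)$, and $\varphi$ for the function
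$(g,h)\mapsto\varphi(h^{-1}g)$. The data are then the following:
\begin{itemize}
\item a reductive subgroup $H\subseteq G$ and a parabolic subgroup
$P=LN\subseteq G$;
\item a Casselman--Wallach representation $(\zeta,V)$ of $L$ on which $A$ acts
by a character;
\item a non-zero polynomial $\varphi\geq0$ with
$\varphi(hgp)=\varphi(g)\chi(p)$ for a positive character $\chi$ of $P$.
\end{itemize}
Put $I_s=I(\zeta\chi^s)$. For
$\zeta=\xi e^{\lambda+\rho}\hot\eta^\vee e^{-\nu+\rho_H}$ and
$\chi=e^\mu\otimes e^{-\mu'}$, the isomorphism \eqref{eq:dual} gives
$\cl H_s=(I_s')^H$.

Let $U=\{\varphi\neq0\}$, and let $\cl S\subseteq I_0$ consist of the functions
which vanish to infinite order outside $U$. By {\L}ojasiewicz's inequality, these
are the functions whose derivatives on $K$ are $O(\varphi^n)$ for every $n$. So
multiplication by $\varphi^{-s}$ is an $H$-map $\cl S\to I_s$. We define
\[
\cl K=(\cl S')^H,\qquad r_s\Lambda=\Lambda\circ\varphi^{-s}|_{\cl S},\qquad
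\Phi\Lambda=\Lambda\circ\varphi\qquad(\Lambda\in\cl H_s).
\]
Fix $\theta\in C^\infty(\RR)$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on
$[2,\infty)$. Let $\theta_\varepsilon$ be the right $P$-invariant function which
equals $\theta(\varphi/\varepsilon)$ on $K$.

\begin{Lemma}\label{lem:large}
Let $\kappa\in\cl K$. For large $\re s$, the formula
$\kappa_s(f)=\lim_{\varepsilon\to0}\kappa(\theta_\varepsilon\varphi^sf)$ defines
a holomorphic family $\kappa_s\in\cl H_s$ with $r_s\kappa_s=\kappa$. If
$\Lambda\in\cl H_0$ and $r_0\Lambda=0$, then $\Phi^n\Lambda=0$ for large $n$.
\end{Lemma}

\begin{proof}
The functional $\kappa$ is continuous for the $C^e$-topology for some $e$. It
therefore extends to an $H$-invariant functional on the closure of $\cl S$ in the
space of $C^e$-sections. For $f\in I_s$, the derivatives of order $j$ of
$(1-\theta_\varepsilon)\varphi^sf$ on $K$ are $O(\varepsilon^{\re s-j})$. Hence
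$\theta_\varepsilon\varphi^sf\to\varphi^sf$ in $C^e$ for $\re s>e$, locally
uniformly in $s$. This proves the first claim. For the second, apply $\Lambda$ to
the same approximation with $s=n$.
\end{proof}

The next lemma is a familiar device; compare \cite[Section~2]{GSS}.

\begin{Lemma}\label{lem:special}
Let $\Lambda^1_s,\dots,\Lambda^n_s\in\cl H_s$ and $f_1(s),\dots,f_n(s)\in I_s$ be
holomorphic near $s_0$. If $\det\big(\Lambda^i_s(f_j(s))\big)$ does not vanish
identically near $s_0$, then $\dim\cl H_{s_0}\geq n$.
\end{Lemma}

\begin{proof}
Suppose $\sum_ic_i\Lambda^i_{s_0}=0$ with, say, $c_1\neq0$. Replace
$\Lambda_s^1$ by $(s-s_0)^{-1}\sum_ic_i\Lambda_s^i$. This family is holomorphic,
and it is invariant at $s_0$ by continuity. The order of vanishing of the
determinant drops by one, so after finitely many steps the values at $s_0$ are
linearly independent.
\end{proof}

\section{The reverse translation principle}\label{sec:reverse}

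We first replace $1/\varphi$ by a polynomial along a closed subvariety of
$\mathbf G$. The Casimir element then turns this polynomial into a differential
operator.

\subsection{A polynomial substitute for $1/\varphi$}

Let $\langle\cdot,\cdot\rangle$ be the trace form of a faithful algebraic
representation of $\mathbf G$. Define $X_0\in\fk a$ by
$\langle X_0,X\rangle=d\chi(X)$ for $X\in\fk p$. For an algebraic representation
$F$, let $F_j$ be the eigenspace of $X_0$ for the eigenvalue $j\in\RR$, and let
$F_{\geq j}$ and $F_{>j}$ be the corresponding sums.

Under right translation, $\varphi$ is a highest weight vector of weight
$\langle X_0,\cdot\rangle$ for every Borel subalgebra of $\fk p_\CC$. This weight
is dominant, so
\begin{equation}\label{eq:hw}
\fk p\subseteq\fk g_{\geq0},\qquad\fk g_{>0}\subseteq\fk n,\qquad
R_X\varphi=\langle X_0,X\rangle\varphi\quad(X\in\fk g_{\geq0}).
\end{equation}
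Let $L_0$ be the group generated by $L$ and $\exp\fk g_0$. It centralizes $X_0$,
and $\varphi$ transforms under it by an extension of $\chi$, again written
$\chi$. For $g\in U$ define $\Theta(g)\in\fk g$ by
\[
\langle\Theta(g),X\rangle=R_X\log\varphi(g),\qquad X\in\fk g.
\]
By \eqref{eq:hw} we have
$\Theta(g)\in X_0+\fk g_{>0}=\Ad(\exp\fk g_{>0})X_0$.

\begin{Lemma}\label{lem:psi}
There is a polynomial $\psi$ on $G$ with $\psi(hgl)=\psi(g)\chi(l)^{-1}$ for
$h\in H$, $l\in L_0$, and with the following property. If $g\in U$ and
$\Theta(g)=\Ad(n)X_0$ with $n\in\exp\fk g_{>0}$, then $\psi(gn)=1/\varphi(g)$.
\end{Lemma}

\begin{proof}
Consider the locally closed subvariety
\[
Z=\{g\in\mathbf G\colon\varphi(g)\neq0,\
R_X\varphi(g)=\langle X_0,X\rangle\varphi(g)\text{ for all }X\in\fk g\}.
\]
We claim that $Z$ is closed. A point of its closure is $\gamma(0)$ for a
holomorphic disc $\gamma$ with $\gamma(t)\in Z$ for $t\neq0$. On the whole disc,
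\[
(\varphi\circ\gamma)'
=\langle X_0,\gamma^{-1}\gamma'\rangle\cdot\varphi\circ\gamma .
\]
A non-zero solution of this linear equation has no zeros. Hence $\gamma(0)\in Z$,
which proves the claim.

The restriction map $\CC[\mathbf G]\to\CC[Z]$ is therefore surjective. It is
equivariant for $H\times L_0$, whose Zariski closure is reductive. By complete
reducibility, the eigenvector $1/\varphi\in\CC[Z]$ lifts to an eigenvector
$\psi\in\CC[\mathbf G]$ with the same character. Finally
$\Theta(gn)=\Ad(n)^{-1}\Theta(g)=X_0$, so $gn$ maps into $Z$, and
$\varphi(gn)=\varphi(g)$.
\end{proof}

The closedness of $Z$ reflects the classical fact that a function is integral
over its Jacobian ideal near its zeros, which also underlies Kashiwara's work on
$b$-functions \cite{Ka}.

\subsection{General technique}

\begin{Theorem}\label{thm:reverse}
There are $H$-equivariant differential operators $D_s\colon I_s\to I_{s+1}$,
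polynomial in $s$ in the compact picture, such that on $\cl S$
\begin{equation}\label{eq:b}
\varphi^{s+1}D_s\varphi^{-s}=b(s)=s^d+b_1s^{d-1}+\dots+b_d ,
\end{equation}
where the $b_i$ are continuous $H$-endomorphisms of $\cl S$.
\end{Theorem}

Theorem~\ref{thm:A} follows with $\Psi_s\Lambda=\Lambda\circ D_s$ and
$B(s)\kappa=\kappa\circ b(s)$.

\begin{proof}
\textbf{Step 1. Tensoring.} Let $F$ be the dual of the finite-dimensional space
spanned by the right translates of $\psi$. Evaluation at the identity is an
$H$-fixed vector $e\in F$. Viewing $\psi$ as a linear form on $F$, we have
$\langle\psi,g^{-1}e\rangle=\psi(g)$. We obtain an $H$-map
\[
I_s\to I(\zeta\chi^s\otimes F),\qquad
f\mapsto\widetilde f,\quad\widetilde f(g)=f(g)\otimes g^{-1}e .
\]
By \eqref{eq:hw} the spaces $F_{\geq j}$ are $P$-stable. Put
$j_0=\langle X_0,X_0\rangle$. The form $\psi$ vanishes on $F_j$ for $j\neq j_0$,
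and it transforms $L_0$ into $\chi$. Its restriction to $F_{\geq j_0}$ is
therefore a $P$-map onto $\chi$, and it induces a $G$-map
\[
1\otimes\psi\colon\ I(\zeta\chi^s\otimes F_{\geq j_0})\to I_{s+1}.
\]

\textbf{Step 2. The Casimir element.} Choose dual bases $X_i$ of $\fk n$ and
$Y_i$ of $\overline{\fk n}$. The Casimir element of $\fk g$ is
\begin{equation}\label{eq:casimir}
C=C_L+Y+2\textstyle\sum_iY_iX_i,\qquad Y=\sum_i[X_i,Y_i],
\end{equation}
where $C_L$ is the Casimir element of $\fk l$ and $Y$ is central in $\fk l$. We
let $C$ act by right differentiation, which agrees with its left action. If
$\vartheta$ is trivial on $N$, then $C$ acts on $I(\vartheta)$ by the pointwise
operator $\vartheta(C_L-Y)$.

Let $a$ be the scalar by which $X_0$ acts on $V$, and put
\[
c(s)=j_0s^2+\big(2a-\langle X_0,Y\rangle\big)s .
\]
The $P$-module $F_{\geq j}/F_{>j}$ has a finite filtration whose subquotients
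$F'$ are trivial on $N$. On $V\otimes F'$ we have
\[
(\zeta\chi^s\otimes F')(C_L-Y)=(\zeta\otimes F')(C_L-Y)+c(s)+2js .
\]
The operator $(\zeta\otimes F')(C_L-Y)$ satisfies a polynomial equation, since
$V\otimes F'$ is a Casselman--Wallach representation. Hence there is a monic
polynomial $q_j$, independent of $s$ and of degree $d_j\geq1$, such that
$q_j(C-c(s)-2js)$ maps $I(\zeta\chi^s\otimes F_{\geq j})$ into
$I(\zeta\chi^s\otimes F_{>j})$. We can thus define
\[
D_sf=(1\otimes\psi)\prod_{j<j_0}q_j\big(C-c(s)-2js\big)\widetilde f ,
\]
where $j$ runs through the eigenvalues of $X_0$ on $F$. This is an
$H$-equivariant differential operator $I_s\to I_{s+1}$. It is polynomial in $s$
because the action of $\fk g$ in the compact picture is.

\textbf{Step 3. The leading coefficient.} Let $u$ be a smooth function on $U$
with the equivariance of $I(\zeta\otimes F)$. The product rule gives
\[
\varphi^sC(\varphi^{-s}u)=Cu-2sR_{\Theta}u
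+\big(s^2\langle\Theta,\Theta\rangle-s\,C\log\varphi\big)u .
\]
Since $\Theta(g)$ is conjugate to $X_0$, we have
$\langle\Theta,\Theta\rangle=j_0$. Since $\Theta(g)\in X_0+\fk n$, we have
$R_\Theta u=-(a+\Theta)u$, where $\Theta$ acts on $F$. From \eqref{eq:casimir} we
get $C\log\varphi=\langle X_0,Y\rangle$. Altogether,
\[
\varphi^s\big(C-c(s)-2js\big)\varphi^{-s}=C+2s(\Theta-j).
\]
It follows that $\varphi^{s+1}D_s\varphi^{-s}$ is a polynomial in $s$ of degree
at most $d=\sum_{j<j_0}d_j$. Its coefficients commute with $H$. They preserve
$\cl S$, because they are built from $C$, from polynomials and from $1/\varphi$.

The coefficient of $s^d$ is multiplication by the function
\[
2^d\varphi(g)\Big\langle\psi,\prod_{j<j_0}(\Theta(g)-j)^{d_j}g^{-1}e\Big\rangle
=2^d\varphi(g)\Big\langle\psi,\,n\prod_{j<j_0}(X_0-j)^{d_j}(gn)^{-1}e\Big\rangle ,
\]
with $n$ as in Lemma~\ref{lem:psi}. The product on the right maps $F$ into
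$F_{\geq j_0}$, and $n$ acts trivially on $F_{\geq j_0}/F_{>j_0}$. So this
function equals
\[
2^d\prod_{j<j_0}(j_0-j)^{d_j}\cdot\varphi(g)\psi(gn)
=2^d\prod_{j<j_0}(j_0-j)^{d_j}.
\]
We divide $D_s$ by this positive constant.
\end{proof}

\subsection{Multiplicities}

\begin{Theorem}\label{thm:bound}
We have $\dim\cl H_s\geq\dim\cl K$ for all $s\in\CC$. If $\dim\cl K<\infty$, then
every family $\kappa_s$ extends meromorphically to $\CC$, with poles only where
$\det B(s+n)=0$ for some $n\in\NN$.
\end{Theorem}

\begin{proof}
Let $\kappa^1,\dots,\kappa^n\in\cl K$ be linearly independent, and choose
$f_1,\dots,f_n\in\cl S$ with $\kappa^i(f_j)=\delta_{ij}$. Fix $s_0\in\CC$. By
Lemma~\ref{lem:large}, for a large integer $k$ the functionals
\[
\Lambda^i_s=\kappa^i_{s+k}\circ D_{s+k-1}\circ\dots\circ D_s\in\cl H_s
\]
are defined and holomorphic near $s_0$. By \eqref{eq:b},
\[
\Lambda_s^i(\varphi^{-s}f_j)=\kappa^i\big(b(s+k-1)\cdots b(s)f_j\big)
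=\delta_{ij}s^{kd}+\text{terms of lower degree in }s.
\]
The determinant of this matrix is a monic polynomial. Lemma~\ref{lem:special}
gives $\dim\cl H_{s_0}\geq n$.

Now let $\dim\cl K<\infty$. For $f\in I_s$ we have
$\kappa\big(b(s)\varphi^s\theta_\varepsilon f\big)
=\kappa\big(\varphi^{s+1}D_s\theta_\varepsilon f\big)$. For large $\re s$ the
estimate in the proof of Lemma~\ref{lem:large} lets us pass to the limit, and we
obtain $(B(s)\kappa)_s=\kappa_{s+1}\circ D_s$. Since $\det B(s)$ is monic, this
can be written as
\[
\kappa_s=\big(B(s)^{-1}\kappa\big)_{s+1}\circ D_s ,
\]
and the continuation follows by iteration.
\end{proof}

Operators which remain independent under all powers of $\Phi$ have independent
images in $\cl K$, by the last statement of Lemma~\ref{lem:large}. This completes
the proof of Theorem~\ref{thm:B}.

\section{Application to Knapp--Stein type intertwining operators}\label{sec:KS}

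We return to the pair $(G,H)$ and the setting of Section~\ref{sec:introKS}.

\subsection{Semi-invariants}\label{sec:semi}

The open cell $\overline{\mathbf N}\mathbf P\subseteq\mathbf G$ is the
non-vanishing set of a semi-invariant $\varphi_0$ for $\Pb\times P$. One can take
$\det(\mathrm{pr}_{\fk n}\circ\Ad(g)|_{\fk n})^2$ on $\mathbf G^0\mathbf L$ and
zero on the other components. We call a tuple $\varphi_1,\dots,\varphi_r$ of
semi-invariants \emph{admissible} if none of them vanishes identically on $\Nb$
and their product vanishes outside $\overline{\mathbf N}\mathbf P$.

The group $\mathbf Q$ acts on the affine space $\overline{\mathbf N}$ by
$q\cdot x=qx\,l(q)^{-1}$. Let $\mathbf T$ be its maximal split torus quotient,
whose Lie algebra is $\fk a_H$. The image in $\fk a_{H,\CC}$ of the isotropy
algebra of $x$ is the Lie algebra of a subtorus, so it takes only countably many
values. It depends continuously on $x$ in a Zariski open dense set, so it is
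constant there. This defines $\fk a_*$.

\begin{Lemma}\label{lem:weights}
There is an admissible tuple for which \eqref{eq:param} maps $\CC^r$ onto
$\Omega$. If $Q$ has no open orbit on $\Nb$, the tuple can be chosen such that
$\varphi_1$ and $\varphi_2$ have the same weight and $\varphi_1/\varphi_2$ is not
constant on $\Nb$.
\end{Lemma}

\begin{proof}
Let $\varphi$ be a semi-invariant of weight $(\mu,\mu')$ with
$\varphi|_{\Nb}\neq0$. Then
$\varphi(q\cdot x)=e^{\mu'}(q)e^{-\mu}(l(q))\varphi(x)$, so $\mu=\mu'$ on
$\fk a_*$. Hence \eqref{eq:param} takes values in $\Omega$.

Conversely, let $e^\mu$ be a positive algebraic character of $L$, and let
$f\geq0$ be a non-zero polynomial on $\Nb$ with $f(q\cdot x)=e^{\mu''}(q)f(x)$.
The function $xln\mapsto f(x)e^\mu(l)$ is regular on the open cell and has weight
$(\mu,\mu|_{\fk a_H}+\mu'')$. It becomes a polynomial on $G$ after multiplication
by a power of $\varphi_0$. The $\mu$ span $\fk a^*$, so it remains to show that
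the $\mu''$ span the annihilator of $\fk a_*$.

Let $\vartheta$ be a character of $\mathbf T$ whose differential vanishes on
$\fk a_*$. Let $\mathbf Q$ act on $\overline{\mathbf N}\times\CC^\times$ by
$(x,t)\mapsto(q\cdot x,\vartheta(q)t)$. For generic $x$, each orbit meets
$\{x\}\times\CC^\times$ in a finite set. By Rosenlicht's theorem, rational
invariants separate generic orbits \cite[\S2]{PV}, so some rational invariant
depends on $t$. For some $j\neq0$, the coefficient of $t^j$ in its Laurent
expansion is a non-zero rational function on $\overline{\mathbf N}$ which
transforms by $\vartheta^{-j}$. Write it as $f_1/f_2$ with coprime polynomials.
Then $f_1$ and $f_2$ transform by characters, and $d\vartheta$ lies in the span
of the weights of $|f_1|^2$ and $|f_2|^2$.

If there is no open orbit, Rosenlicht's theorem gives a non-constant real
rational invariant $f_1/f_2$ on $\Nb$, again in lowest terms. We apply the
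construction above to $f_1^2$ and $f_2^2$, with the same power of $\varphi_0$.
\end{proof}

\subsection{Integral kernels}

Fix an admissible tuple. Write $\varphi=\varphi_1\cdots\varphi_r$ and
$\varphi^z=\prod_i\varphi_i^{z_i}$, and let $(\lambda,\nu)$ be given by
\eqref{eq:param}. On $U=\{\varphi\neq0\}$ the kernel \eqref{eq:kernel} satisfies
\[
K_{T,z}(qgp)=(\eta e^{\nu+\rho_H})(q)\,K_{T,z}(g)\,(\xi e^{\lambda-\rho})(p).
\]
So for $f\in\pi_\lambda\hot\tau_\nu^\vee$ the integrand of
\begin{equation}\label{eq:integral}
\int_{K_H}\int_K\big\langle K_{T,z}(h^{-1}k),f(k,h)\big\rangle\,dk\,dh
\end{equation}
is a density on $G/P\times H/Q$. The matrix entries of $l(g)^{\pm1}$ are
polynomials divided by powers of $\varphi$, and $\xi$ has moderate growth. Hence
\eqref{eq:integral} is a continuous invariant functional on $\cl S$ for every
$z$. If all $\re z_i$ are large, it converges for all $f$ and defines $A(T,z)$.

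\begin{Theorem}\label{thm:heredity}
We have $m(\lambda,\nu)\geq\dim\Hom_{L_H}(\xi,\eta)$ for all
$(\lambda,\nu)\in\Omega$. If $\Hom_{L_H}(\xi,\eta)\neq0$ and $Q$ has no open
orbit on $\Nb$, then $m(\lambda,\nu)=\infty$ on $\Omega$.
\end{Theorem}

\begin{proof}
Take the tuple from Lemma~\ref{lem:weights} and choose $z$ satisfying
\eqref{eq:param}. The map $T\mapsto K_{T,z}$ embeds $\Hom_{L_H}(\xi,\eta)$ into
$\cl K$. If there is no open orbit and $T\neq0$, the kernels
$(\varphi_1/\varphi_2)^jK_{T,z}$, $j\in\NN$, are linearly independent elements of
$\cl K$. Now apply Theorem~\ref{thm:bound} with $s=0$.
\end{proof}

\begin{Remark}\label{rem:optimal}
Let $\xi$ and $\eta$ be trivial. If the support in $\Nb$ of the kernel $u$ of a
symmetry breaking operator has an interior point, then $(\lambda,\nu)\in\Omega$.
Indeed, let $X\in\fk a_*$. Near a generic point of the support, lift $X$ to an
element $X(x)$ of the isotropy algebra of $x$, smoothly in $x$. The vector field
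$x\mapsto X(x)\cdot x$ is zero, so the invariance equations give
$(\lambda-\rho-\nu-\rho_H)(X)\,u=0$ near that point.
\end{Remark}

\subsection{Meromorphic continuation}

We say that $T$ is \emph{finite} if the operators $T\circ\xi(u)$, with
$u\in U(\fk l_\CC)^{L_H}$, span a finite-dimensional space. These operators lie
in $\Hom_{L_H}(\xi,\eta)$, so every $T$ is finite under the hypothesis of
Theorem~\ref{thm:D}. By a \emph{$b$-polynomial} we mean a finite product of
factors $\ell(z)+c$, where $c\in\CC$ and $\ell$ is a non-zero linear form with
coefficients in $\NN$. We write $z+1$ for $(z_1+1,\dots,z_r+1)$.

\begin{Theorem}\label{thm:mero}
If $T$ is finite, there is a $b$-polynomial $\prod_j(\ell_j(z)+c_j)$ such that
$A(T,z)/\prod_j\Gamma(\ell_j(z)+c_j)$ extends to an entire family of symmetry
breaking operators.
\end{Theorem}

The proof uses the following two results.
\begin{itemize}
\item[(BB)] (Beilinson--Bernstein \cite{BB}.) Let $\fk r$ be a complex reductive
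Lie algebra with flag variety $\cl B$, and fix an infinitesimal character. There
is a homogeneous sheaf $\cl D$ of twisted differential operators on $\cl B$ whose
ring of global sections is the corresponding quotient of $U(\fk r)$, and for
which $\Gamma$ is exact on quasi-coherent $\cl D$-modules. In particular
$\Gamma(\cl D\otimes_{U(\fk r)}\cl W)=\cl W$ for modules $\cl W$ with this
infinitesimal character.
\item[(S)] (Sabbah \cite{Sa}, see also \cite{Ma}.) Let $u$ be a section of a
holonomic $\cl D_X$-module on a smooth variety $X$, and let
$\varphi_1,\dots,\varphi_r$ be regular functions. Locally on $X$ there is a
$b$-polynomial with $b(z)\varphi^zu\in\cl D_X[z]\varphi^{z+1}u$. (The algebraic
statement follows from the analytic one by faithful flatness.)
\end{itemize}

\begin{proof}
\textbf{Step 1. Holonomicity.} Put $\fk r=(\fk l\oplus\fk l_H)_\CC$, identified
with its dual. Let $\mathbf S$ be the diagonal copy of $\mathbf L_H$, with Lie
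algebra $\fk s$. Let $t\in(V\hot W^\vee)'$ be the functional given by $T$, and
put $\cl W=U(\fk r)t$.

Since $\fk st=0$, the associated variety of $\cl W$ lies in
$\fk s^\perp\simeq\fk l_\CC^*$. Let $p\in S(\fk l_\CC)^{L_H}$ be homogeneous of
positive degree. Its symmetrization satisfies a polynomial equation on $t$,
because $T$ is finite, so $p$ vanishes on the associated variety. This variety is
therefore contained in the null cone $\cl N$ of $\mathbf S$ in $\fk s^\perp$. By
the Hilbert--Mumford criterion \cite[\S5]{PV}, $\cl N$ is a finite union of sets
$\mathbf S^0\cdot(\fk u\cap\fk s^\perp)$, where $\fk u$ is the nilradical of a
parabolic subalgebra of $\fk r$.

We now argue as in \cite{Pe}. Under the moment map $T^*\cl B\to\fk r$, the
preimage of $\fk u$ is the union of the conormal bundles of the finitely many
orbits of the corresponding parabolic subgroup. So the Liouville form vanishes on
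the preimage $Y$ of $\fk u\cap\fk s^\perp$. It also vanishes on
$\mathbf S^0\cdot Y$, because its value along the $\mathbf S^0$-orbits is the
$\fk s$-component of the moment map. Hence the preimage of $\cl N$ has dimension
at most $\dim\cl B$.

The module $\cl W$ has a finite filtration whose subquotients $\cl W_i$ have
infinitesimal characters. The characteristic variety of
$\cl D\otimes_{U(\fk r)}\cl W_i$ lies in the preimage of $\cl N$, so this module
is holonomic.

\textbf{Step 2. A Bernstein--Sato identity.} Let
$\mathbf U=\{\varphi\neq0\}\cap\mathbf G^0$, so that
$l\colon\mathbf U\to\mathbf L^0$ is a morphism. With $D(\cdot)$ denoting
algebraic differential operators, put
\[
\cl A=D(\mathbf G^0)\otimes U(\fk r)\ \subseteq\
\cl A_{\mathbf U}=D(\mathbf U)\otimes U(\fk r).
\]
Let $\cl M(\cl W)=\CC[\mathbf U]\otimes\cl W$. We let $X\in\fk r$ act on it by
$\Ad(l)X$, and a vector field $\partial$ by $\partial-(\partial l)l^{-1}$. Then
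\begin{equation}\label{eq:realize}
f\otimes w\ \mapsto\ \big(g\mapsto f(g)\,w\circ\xi(l(g))\big)
\end{equation}
is an $\cl A_{\mathbf U}$-linear map into the weakly smooth functions on
$U\cap G^0$ with values in $(V\hot W^\vee)'$. The functor $\cl M$ is exact. We
claim that for every $u\in\cl M(\cl W)$ there is a $b$-polynomial with
\begin{equation}\label{eq:BS}
b(z)\varphi^zu\in\cl A[z]\varphi^{z+1}u .
\end{equation}

Consider first $\cl M(\cl W_i)$. Since $\cl D$ is homogeneous, the automorphism
$(g,y)\mapsto(g,l(g)y)$ of $\mathbf U\times\cl B$ lifts to
$\cl D_{\mathbf U}\boxtimes\cl D$. The pull-back of
$\cl O_{\mathbf U}\boxtimes(\cl D\otimes_{U(\fk r)}\cl W_i)$ under it is
holonomic, and by (BB) its global sections are $\cl M(\cl W_i)$. Its direct image
on $\mathbf G^0\times\cl B$ is holonomic as well. The sheaf $\cl D$ is locally
untwisted, so we can apply (S) on a finite open cover. This gives a
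$b$-polynomial for which $b(z)\varphi^zu$ is a global section of
$(\cl D_{\mathbf G^0}\boxtimes\cl D)[z]\varphi^{z+1}u$. By (BB), and because
$\mathbf G^0$ is affine, taking global sections is exact. This yields
\eqref{eq:BS}.

It remains to see that the claim passes to extensions. Suppose that it holds for
a submodule $\cl M_1\subseteq\cl M_2$ and for $\cl M_2/\cl M_1$, and let
$u\in\cl M_2$. Then for some $b$-polynomial
\[
b(z)\varphi^zu\equiv\textstyle\sum_\alpha z^\alpha\varphi^zv_\alpha
\quad\bmod\cl A[z]\varphi^{z+1}u,\qquad
v_\alpha\in\cl M_1\cap\cl A_{\mathbf U}u .
\]
By iterating \eqref{eq:BS}, we find for each $n$ a $b$-polynomial which
multiplies $\varphi^zv_\alpha$ into $\cl A[z]\varphi^{z+n}v_\alpha$. For large
$n$ we have $\varphi^{z+n}v_\alpha\in\cl A[z]\varphi^{z+1}u$, since
$v_\alpha\in\cl A_{\mathbf U}u$. The claim follows.

\textbf{Step 3. Continuation.} For $f\in C_c^\infty(G^0,V\hot W^\vee)$ put
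$J_z(f)=\int_{G^0}\langle K_{T,z}(g),f(g)\rangle\,dg$. If the $\re z_i$ are large
enough, the kernel extended by zero is weakly differentiable to any prescribed
order. Apply \eqref{eq:realize} to \eqref{eq:BS} for $u=1\otimes t$ and integrate
by parts. This gives
\[
b(z)J_z(f)=J_{z+1}(E(z)f),
\]
where $E(z)$ is a continuous operator on test functions, polynomial in $z$.

Write $b(z)=\prod_j(\ell_j(z)+c_j)$ and $\gamma(z)=\prod_j\Gamma(\ell_j(z)+c_j)$.
Each $\ell_j(1,\dots,1)$ is a positive integer, so
$\gamma(z+1)/(\gamma(z)b(z))$ is a polynomial. By iteration, $J_z/\gamma(z)$ is
entire.

The open cell lies in $G^0P$. So there is a fixed $\omega\in C_c^\infty(G^0)$
such that \eqref{eq:integral} equals
$\int_{K_H}J_z\big(\omega(\cdot)f(h\,\cdot,h)\big)\,dh$. Hence
$A(T,z)/\gamma(z)$ is entire, and it is $H$-invariant by analytic continuation.
\end{proof}

\subsection{Symmetric pairs}\label{sec:symmetric}

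Let $G$ be in the Harish-Chandra class and let $H$ be open in $G^\sigma$, as in
\cite{FO}. This fits our conventions, with $\sigma$ algebraic. Indeed, $G$ maps
with finite kernel to $\operatorname{Aut}([\fk g,\fk g])\times G/[G^0,G^0]$. The
second factor is the product of a compact group and a $\sigma$-stable vector
group, which an eigenbasis of $\sigma$ identifies with $\RR_{>0}^k$.

The parabolic subgroup of \cite{FO} is our $\Pb$. Condition (H) says that it is
$\sigma$-stable, so it is defined by an element of $\fk a\cap\fk h$. Condition
(G) says that it is conjugate to $P$ by an element $\tilde w_0$. Condition (D)
says that the kernel
\[
\xi\big(m(\tilde w_0^{-1}g^{-1})\big)^{-1}\,
a(\tilde w_0^{-1}g^{-1})^\alpha\,a(\tilde w_0^{-1}g^{-1}\sigma(g))^\beta
\]
of \cite{FO} is defined somewhere, and then it is defined on an open dense set.
Replace $g$ by $g\tilde w_0^{-1}$. The first factor becomes $\xi(l(g))$, with
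$\xi$ trivial on $A$. By Section~\ref{sec:semi}, the function $a(\cdot)^\alpha$
is a product of complex powers of polynomials which vanish outside the open cell.
So the other two factors are $\varphi^z$ for an admissible tuple, with $z$ linear
coordinates for $(\alpha,\beta)$. Thus \cite[Corollary~B]{FO} is the case of
Theorems~\ref{thm:heredity} and \ref{thm:mero} in which $\xi$ is
finite-dimensional and extendible, and $T$ runs through the projections onto the
irreducible summands of $\xi|_{L_H}$.

For a case where $\Omega$ is larger, take $H=\mathrm{SL}(3,\RR)$ diagonal in
$G=H\times H$, with Borel subgroups. Here $\fk a_*=0$, so $\Omega$ is the full
six-dimensional parameter space. The parameters in \cite{FO} fill only a
hyperplane, on which $(1+w_0)(\lambda_1+\lambda_2-w_0\nu)$ is constant.

\section{Example: $(G,H)=(\GL(5,\RR),\mathrm O(3,2))$}\label{sec:example}

\subsection{Parabolic subgroups and the symmetric pair}

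Equip $\RR^5$ with the form $(e_i,e_j)=\delta_{i+j,6}$. Define $\sigma$ by
$(\sigma(g)u,gv)=(u,v)$, so that $H=G^\sigma\simeq\mathrm O(3,2)$, and take
$K=\mathrm O(5)$ and $K_H=K\cap H$. Let $P$ be the block upper triangular
subgroup of type $(1,3,1)$, and let $E=\langle e_2,e_3,e_4\rangle$. Then
\[
L=\RR^\times\times\GL(E)\times\RR^\times,\qquad
L_H\simeq\RR^\times\times\mathrm O(E).
\]
For $g\in G$ put $x=ge_1$, $x'=ge_2$, $y=\sigma(g)e_1$, $y'=\sigma(g)e_2$. The
functions
\[
\varphi_1=(x,e_5)^2,\quad\varphi_2=(y,e_5)^2,\quad\varphi_3=(x,x)^2,\quad
\varphi_4=(y,y)^2,\quad\varphi_5=(\det g)^2
\]
form an admissible tuple. Conditions (G), (H), (D) hold, and the $\varphi^z$ are
exactly the scalar factors in the kernels of \cite{FO}.

The five weights span the four-dimensional parameter space, and
$\varphi_1^2\varphi_4/(\varphi_2^2\varphi_3)$ is a non-constant invariant. By
Theorem~\ref{thm:heredity}, we have $m(\lambda,\nu)=\infty$ for all
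$(\lambda,\nu)$ whenever $\Hom_{L_H}(\xi,\eta)\neq0$.

\subsection{An operator for the Levi subgroups}

Put $F(t)=|t|^{-3/4}(\log|t|)^{-2}$ for $0<|t|<\frac12$, and $F(t)=0$ otherwise.
Choose $c_1,c_2,c_3>2$ such that $1,c_1,c_2,c_3$ are linearly independent over
$\mathbb Q$. For $w,w'\in E$ define
\[
\omega(w,w')=F\left(\frac{(w,w)(w',e_4)^2}{(w',w')(w,e_4)^2}\right)
|(w',w')|^{c_1}|(w,e_4)|^{c_2}|(w',e_4)|^{c_3}.
\]
On compact sets, $\omega$ is bounded by a multiple of $|(w,w)|^{-3/4}$. So
$\omega(m)=\omega(me_2,\sigma(m)e_2)$ is locally integrable on $\GL(E)$. It
transforms by positive characters, on the right under upper triangular matrices
and on the left under the stabilizer of $\RR e_4$ in $\mathrm O(E)$. Hence
\[
Tv(h)=\int_{K\cap\GL(E)}\omega(k)v(hk)\,dk
\]
is a non-zero intertwining operator from a spherical principal series $\xi$ of
$\GL(E)$ to a spherical principal series $\eta$ of $\mathrm O(E)$. Both are
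irreducible, because $c_2$, $2c_1+c_3$, their sum, and $c_2+c_3$ are irrational.
We let the factors $\RR^\times$ act trivially.

\subsection{Failure of meromorphic continuation}

\begin{Theorem}\label{thm:example}
For this $T$, the family $A(T,z)$ has no meromorphic continuation to $\CC^5$.
\end{Theorem}

\begin{proof}
\textbf{Step 1. The scalar kernel.} Define vectors in
$e_5^\perp/\RR e_5\simeq E$ by
\[
w=(x,e_5)x'-(x',e_5)x,\qquad w'=(y,e_5)y'-(y',e_5)y .
\]
They are left $\Nb$-invariant and right $N$-invariant functions of $g$. If $m$ is
the middle block of $l(g)$, then $w=(x,e_5)me_2$ and $w'=(y,e_5)\sigma(m)e_2$.

By induction in stages, $\pi_\lambda$ and $\tau_\nu^\vee$ are spaces of sections
over $G/B$ and $H/B_H$. Here $B$ consists of the upper triangular matrices in
$G$, and $B_H$ of the lower triangular matrices in $H$. For large $\re z_i$, the
value of \eqref{eq:integral} on $f\otimes f'$ is
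\begin{gather*}
J(z)=\int_{K_H}\int_Kk_z(h^{-1}k)f(k)f'(h)\,dk\,dh,\\
k_z=\varphi^z\,|(x,e_5)|^{-c_2}|(y,e_5)|^{-2c_1-c_3}\,\omega(w,w').
\end{gather*}

\textbf{Step 2. Local coordinates.} Let $g_0$ be the matrix with columns
\[
e_2,\quad e_1+e_4,\quad e_1+e_3-e_5,\quad e_4,\quad e_5 .
\]
At $g_0$ we have $y=e_1+e_3$, $y'=e_2+e_3-e_5$, $w=-e_2$ and $w'=e_2+e_3$. So
$(x,e_5)$ and $(x,x)$ vanish at $g_0$, with independent differentials, whereas
\[
(x',e_5),\quad(x,x'),\quad(y,e_5),\quad(y,y),\quad(w,e_4),\quad(w',e_4),\quad
(w',w')
\]
do not. Put
\[
u=(x,e_5)\big(2(x',e_5)(x,x')-(x,e_5)(x',x')\big),\qquad v=(x',e_5)^2(x,x).
\]
Then $(w,w)=v-u$. Evaluated at $h^{-1}g$ on local slices, $u$ and $v$ are part of
a coordinate system on $G/B\times H/B_H$ near $(g_0B,B_H)$. Choose $f,f'\geq0$
with small supports and positive at these points. Write $\alpha=2z_1-c_2$ and
$\beta=2z_3$. On the support, $|k_z|$ is bounded above and below, locally
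uniformly in $z$, by positive multiples of
\begin{equation}\label{eq:model}
|u|^{\re\alpha}|v|^{\re\beta}|v-u|^{-3/4}(\log|v-u|)^{-2}.
\end{equation}

\textbf{Step 3. A singularity which is not a pole.} Polar coordinates in $(u,v)$
show that the integral $J(z)$ converges and is holomorphic on the convex set
\[
\re\alpha>-1,\qquad\re\beta>-1,\qquad\re(\alpha+\beta)>-\tfrac54 .
\]
A meromorphic continuation of $A(T,z)$ would have to agree with it there.
Restrict to the line $\alpha=-\frac34$, $z_2=z_4=z_5=0$. We would obtain a
meromorphic function $J(\beta)$ on $\CC$ which is given by the integral for
$\re\beta>-\frac12$.

For real $\beta<-\frac12$ the integral of \eqref{eq:model} diverges. For
$\beta=-\frac12$ it converges, since $\int_0^{1/4}t^{-1}(\log2t)^{-2}dt<\infty$
and the angular integral is finite. Now $J(\beta)$ is the integral of
$|(x,x)|^\beta$ against a positive measure, and $|(x,x)|\leq1$ on $K$. It is thus
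the Laplace transform of a positive measure on $[0,\infty)$, with abscissa of
convergence $-\frac12$. By Landau's theorem, the abscissa of convergence of such
a transform is a singular point \cite[Chapter~II, \S5]{Wi}. But $J(\beta)$ stays
bounded as $\beta$ decreases to $-\frac12$, so this point is not a pole. This is
a contradiction.
\end{proof}

\end{document}
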